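\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uv}{\underline{v}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lema}[defi]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[]{A Short Proof of Strong Comparison for Integro-Differential Equations with Dominating Drift Terms.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Topp's strong comparison principle for Bellman equations with a nonlocal diffusion of order
$\alpha<1$, where the Dirichlet condition may be lost. The cone condition for semicontinuous subsolutions is obtained
from one explicit test function, and a single doubling of variables then treats interior and boundary maxima together.
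No censored equation, blow-up limit or control formula is needed. The proof uses neither the convexity of the Hamiltonian
nor the nondegeneracy hypothesis of the original theorem. We also prove the resulting existence and uniqueness theorem
in $C(\bar\Omega)$.
\end{abstract}

\maketitle

\section{Introduction.}

Fix $\alpha\in(0,1)$, $\lambda\ge0$, a bounded domain $\Omega\subset\R^n$ of class $C^2$, and a bounded continuous
function $\varphi$ on $\Omega^c$. We consider the problem
\begin{eqnarray}
\label{eq} \lambda u-\I[u]+H(x,Du)\ = & 0 & \quad\mbox{in }\Omega,\\
\label{Dir} u\ = & \varphi & \quad\mbox{on }\Omega^c.
\end{eqnarray}
Here, for a measurable function $K$ with $0\le K\le\Lambda$, not necessarily even,
$$
\I[w](x)=\int_{\R^n}[w(x+z)-w(x)]\,d\mu(z),\qquad d\mu(z)=K(z)|z|^{-(n+\alpha)}dz,
$$
and $H$ is the Bellman Hamiltonian
\begin{equation}\label{Bellman}
H(x,p)=\sup_{\beta\in\mathcal B}\{-b_\beta(x)\cdot p-f_\beta(x)\},
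\end{equation}
where $\mathcal B$ is a compact metric space and $b,f$ are continuous on $\bar\Omega\times\mathcal B$.

As $\alpha<1$, the drift prevails over the diffusion at small scales. Barles, Chasseigne and Imbert~\cite{BCI} observed
that solutions may then differ from $\varphi$ on $\partial\Omega$, so the boundary condition has to be understood in the
generalized viscosity sense (see~\cite[\S7]{CIL}). In this framework, Topp~\cite{Topp} proved a comparison principle up
to the boundary for semicontinuous sub and supersolutions, and deduced that the problem is well posed in
$C(\bar\Omega)$. Barles and Topp~\cite{BT} later obtained the parabolic counterpart. Both works build on the results of
Barles and Burdeau~\cite{BB} and Barles and Rouy~\cite{BR} for degenerate second-order equations.

The central step in~\cite{Topp} is the \textsl{cone condition}: where some drift points inward, the upper limit of a
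subsolution at the boundary is reached along a nontangential sequence. To get it, the equation is first replaced by a
censored one with an unbounded source. The censored operator is estimated on powers and on the logarithm of the
distance $d$ to the boundary, and viscosity inequalities up to the boundary are derived for corrected functions. A
blow-up leads to a first-order equation in a half-space, which is solved by characteristics for subsolutions and by
optimal control for supersolutions. Comparison is then proved in three separate cases.

The purpose of this paper is to give a direct proof, based on three observations.

First, the cone condition follows from the interior equation alone, tested once. At a contact point $x$ we use the test
function only for jumps shorter than $d(x)/2$, and the boundedness of $u$ for all the others. This crude bound is already
dominated by an inward drift, and it replaces the whole chain of arguments just described.

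Second, the properties of $H$ that matter are invariant under $u\mapsto-u$. Where a supersolution loses the boundary
condition, subsolutions satisfy the cone condition, and the same is true with the roles exchanged. So there is only one
boundary case to consider.

Third, the nonlocal term can be evaluated on the semicontinuous function itself at every contact point. After doubling
variables, all nonlocal terms form one integral, to which Fatou's lemma applies whether or not the maximum lies on the
boundary.

Several ingredients are borrowed. The general plan (boundary condition, cone condition, doubling of variables) is that
of~\cite{BR,Topp}, and the use of $d^{1-\alpha}$ and $\log d$ as penalizations comes from~\cite{Topp}.
Proposition~\ref{loss} is a shortened form of a barrier argument of~\cite{BCI}, also used in~\cite{Topp,BT}. The shifted
doubling of variables goes back to Soner~\cite{Soner}; see also~\cite[Theorem 7.9]{CIL}. Pointwise evaluation at contact
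points is found in Caffarelli and Silvestre~\cite{CS}, and the absence of boundary contact in Lemma~\ref{contact} has a
known second-order analogue, see~\cite{Barles}. Existence is proved by Ishii's version of Perron's method~\cite{Ishii}.
We prove everything we use, except for standard facts on the geometry of $C^2$ domains.

\medskip
\noindent
{\bf Organization of the Paper.} Section~\ref{results} contains the statements, and section~\ref{notation} the
definition of solution. Section~\ref{technical} deals with contact points. In section~\ref{boundary} we locate the
possible losses of the boundary condition, and in section~\ref{conesection} we prove the cone condition. The theorems
are proved in section~\ref{proofs}, and section~\ref{remarks} records an extension to nonconvex Hamiltonians.

\section{Assumptions and Main Results.}\label{results}

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Following~\cite{Topp}, we split the boundary
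into
\begin{align*}
\Gamma_{in}&=\{x\in\partial\Omega:\ b_\beta(x)\cdot Dd(x)>0\ \mbox{ for all }\beta\in\mathcal B\},\\
\Gamma_{out}&=\{x\in\partial\Omega:\ b_\beta(x)\cdot Dd(x)\le0\ \mbox{ for all }\beta\in\mathcal B\},
\end{align*}
and $\Gamma=\partial\Omega\setminus(\Gamma_{in}\cup\Gamma_{out})$. Our hypotheses are the following.

\medskip
\noindent{\bf (E)} There are $c_1,c_2>0$ such that $K(z)\ge c_1$ for $|z|\le c_2$.

\smallskip
\noindent{\bf (L)} The fields $b_\beta$ are Lipschitz continuous in $\bar\Omega$, uniformly in $\beta$.

\smallskip
\noindent{\bf (H)} Each of $\Gamma_{in},\Gamma_{out},\Gamma$ is a (possibly empty) union of connected components of
$\partial\Omega$.
\medskip

For $u$ upper semicontinuous (usc) and $v$ lower semicontinuous (lsc) in $\bar\Omega$, put $\ou=u$ and $\uv=v$ in
$\Omega$, and
$$
\ou(x)=\limsup_{\Omega\ni y\to x}u(y),\qquad \uv(x)=\liminf_{\Omega\ni y\to x}v(y)\qquad\mbox{for }x\in\partial\Omega.
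$$
Then $\ou\le u$ is usc and $\uv\ge v$ is lsc in $\bar\Omega$. As in~\cite{Topp}, let $\tilde u$ be equal to $\ou$ on
$\Gamma\cup\Gamma_{in}$ and to $u$ elsewhere, and let $\tilde v$ be equal to $\uv$ on $\Gamma_{in}$ and to $v$ elsewhere.

\begin{teo}\label{teo1}
Under {\rm (E), (L)} and {\rm (H)}, any bounded usc viscosity subsolution $u$ and any bounded lsc viscosity
supersolution $v$ of~\eqref{eq}-\eqref{Dir} satisfy
$$
\ou\le\tilde u\le\tilde v\le\uv\quad\mbox{in }\bar\Omega.
$$
In particular, $u\le v$ in $\Omega$.
\end{teo}

\begin{teo}\label{teo2}
Under {\rm (E), (L)} and {\rm (H)}, problem~\eqref{eq}-\eqref{Dir} has exactly one viscosity solution in
$C(\bar\Omega)$.
\end{teo}

These are the two main theorems of~\cite{Topp}. They are stated there under the additional hypothesis
$\lambda+\inf_{x\in\Omega}\int_{x+z\notin\Omega}K(z)dz>0$, which we do not need.

\section{Notation and Notion of Solution.}\label{notation}

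\subsection{Basic Notation.}
Open balls are denoted by $B_r(x)$, with $B_r=B_r(0)$, and $e$ is a fixed unit vector. The letters $C,c$ denote positive
constants that may change from line to line. They may depend on the data and on the sub and supersolutions at hand, but
not on the penalization parameters. Since $\Omega$ is of class $C^2$, it satisfies a uniform exterior ball condition,
$\partial\Omega$ is Lebesgue negligible, and $d$ is $C^2$ in a neighborhood of $\{|d|\le\delta_0\}$ for some
$\delta_0>0$ (see~\cite[\S14.6]{GT}).

In $\{0\le d\le\delta_0\}$ we define
$$
g_+(x)=\max_{\beta\in\mathcal B}b_\beta(x)\cdot Dd(x),\qquad g_-(x)=\min_{\beta\in\mathcal B}b_\beta(x)\cdot Dd(x).
$$
By (L), the functions $g_\pm$ are Lipschitz continuous. Moreover, there are a constant $L>0$ and a modulus of continuity
$\omega$ such that
\begin{equation}\label{S1}
|H(x,p)-H(y,q)|\le L|x-y||p|+L|p-q|+\omega(|x-y|)
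\end{equation}
for $x,y\in\bar\Omega$ and $p,q\in\R^n$, and
\begin{equation}\label{S2}
|H(x,-tDd(x))-tg_+(x)|\le L,\qquad |H(x,tDd(x))+tg_-(x)|\le L
\end{equation}
for $t\ge0$ and $0\le d(x)\le\delta_0$. Finally, by (H),
\begin{equation}\label{S3}
\mbox{the sets }\ P_\pm=\{x\in\partial\Omega:\ g_\pm(x)>0\}\ \mbox{ are closed,}
\end{equation}
because $P_-=\Gamma_{in}$ and $P_+=\Gamma_{in}\cup\Gamma$.

\subsection{Notion of Solution.}
For $u$ usc in $\bar\Omega$, let $u^\varphi$ be equal to $u$ in $\Omega$, to $\max\{u,\varphi\}$ on $\partial\Omega$,
and to $\varphi$ outside $\bar\Omega$. For $v$ lsc, define $v_\varphi$ likewise, with a minimum. Then $u^\varphi$ is usc
and $v_\varphi$ is lsc in $\R^n$. For $w$ bounded and measurable, $\phi$ smooth and $\delta>0$, set
\begin{align*}
E_\delta(w,\phi,x)=\ &\lambda w(x)+H(x,D\phi(x))\\
&-\int_{B_\delta}[\phi(x+z)-\phi(x)]\,d\mu(z)-\int_{B_\delta^c}[w(x+z)-w(x)]\,d\mu(z).
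\end{align*}
We call $x$ \textsl{active} for $u$ if $x\in\Omega$, or if $x\in\partial\Omega$ and $u^\varphi(x)>\varphi(x)$.
Similarly, $x$ is active for $v$ if $x\in\Omega$, or if $x\in\partial\Omega$ and $v_\varphi(x)<\varphi(x)$.

\begin{defi}\label{defsol}
A bounded usc function $u:\bar\Omega\to\R$ is a viscosity subsolution of~\eqref{eq}-\eqref{Dir} if
$E_\delta(u^\varphi,\phi,x)\le0$ whenever $x$ is active for $u$, $\phi$ is smooth, and $x$ maximizes $u^\varphi-\phi$
in $B_\delta(x)$.

A bounded lsc function $v:\bar\Omega\to\R$ is a viscosity supersolution if $E_\delta(v_\varphi,\phi,x)\ge0$ whenever $x$
is active for $v$, $\phi$ is smooth, and $x$ minimizes $v_\varphi-\phi$ in $B_\delta(x)$.

A viscosity solution is a function in $C(\bar\Omega)$ with both properties.
\end{defi}

On $\partial\Omega$ these are the usual conditions $\min\{E_\delta,u^\varphi-\varphi\}\le0$ and
$\max\{E_\delta,v_\varphi-\varphi\}\ge0$, so this is the notion used in~\cite{Topp,BT}.\footnote{The arXiv version
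of~\cite{Topp} prints the second condition with a minimum. That condition implies the one above, so
Theorem~\ref{teo1} covers it as well.}

\subsection{Reflection.}\label{reflection}
A function $v$ is a supersolution for the data $(H,\varphi)$ if and only if $-v$ is a subsolution for
$(\check H,-\varphi)$, where $\check H(x,p)=-H(x,-p)$. The Hamiltonian $\check H$ again
satisfies~\eqref{S1}-\eqref{S3}, with $g_+$ and $g_-$ exchanged.

From now on we assume only (E) and~\eqref{S1}-\eqref{S3}, for some Lipschitz functions $g_\pm$. Hence each statement on
subsolutions yields one on supersolutions, with $P_+$ and $P_-$ exchanged. We return to~\eqref{Bellman} only to express
the conclusion in terms of $\tilde u$ and $\tilde v$.

\section{Preliminary Technical Results.}\label{technical}

We need two estimates on $\mu$. As $K\le\Lambda$ and $\alpha<1$, for all $\rho>0$ we have
\begin{equation}\label{upper}
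\int_{B_\rho}|z|\,d\mu(z)\le C\rho^{1-\alpha},\qquad \mu(B_\rho^c)\le C\rho^{-\alpha}.
\end{equation}
In particular, $\min\{|z|,1\}$ is $\mu$-integrable. Next, for all small $\rho>0$,
\begin{equation}\label{lower}
\mu(\{z\in B_{3\rho}:\ x+z\notin\bar\Omega\})\ge c\rho^{-\alpha}\qquad\mbox{if }0\le d(x)\le\rho.
\end{equation}
This follows from (E), since $B_{3\rho}(x)\setminus\bar\Omega$ contains the exterior ball of radius $\rho$ tangent to
$\partial\Omega$ at the point nearest to $x$.

Now write
$$
F(w,x,p)=\lambda w(x)-\I[w](x)+H(x,p).
$$
Suppose that $w$ is bounded and measurable, $\phi$ is smooth, and $x$ maximizes $w-\phi$ in $B_\delta(x)$. Then
$w(x+z)-w(x)\le C\min\{|z|,1\}$, so $\I[w](x)$ is well defined in $[-\infty,+\infty)$. By maximality, monotone
convergence and~\eqref{upper},
$$
E_\delta(w,\phi,x)\le F(w,x,D\phi(x))=\lim_{\delta'\to0}E_{\delta'}(w,\phi,x).
$$
Thus a bounded usc function $u$ is a subsolution if and only if
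\begin{equation}\label{pointwise}
F(u^\varphi,x,D\phi(x))\le0
\end{equation}
for every smooth $\phi$ and every active local maximum point $x$ of $u^\varphi-\phi$.

\begin{lema}\label{contact}
Let $u$ be a subsolution, let $x$ be active for $u$, and let $\phi$ be $C^2$ near $x$. If $u-\phi$ has a local maximum
at $x$ relative to $\bar\Omega$, then $x\in\Omega$, the integral $\I[u^\varphi](x)$ converges absolutely,
and~\eqref{pointwise} holds.
\end{lema}

\noindent{\bf Proof:}
If $x\in\partial\Omega$, there are $m,r>0$ such that $\varphi\le u(x)-m$ in $B_r(x)\setminus\Omega$. So in all cases $x$
is a local maximum point of $u^\varphi-\phi$ in $\R^n$. This remains true if $\phi$ is replaced by the polynomial
$y\mapsto D\phi(x)\cdot(y-x)+A|y-x|^2$ with $A$ large. Hence~\eqref{pointwise} holds, and so
$\I[u^\varphi](x)>-\infty$. If $x$ were on $\partial\Omega$, the integrand would be at most $-m$ on
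$\{z\in B_r: x+z\notin\bar\Omega\}$. This set has infinite $\mu$-measure, by letting $\rho\to0$ in~\eqref{lower}.
Therefore $x\in\Omega$.
\qed

\section{Boundary Values of Sub and Supersolutions.}\label{boundary}

\begin{prop}\label{loss}
Let $u$ be a subsolution, $v$ a supersolution and $x_0\in\partial\Omega$.

\noindent$(i)$ If $u(x_0)>\varphi(x_0)$, then $u(x_0)=\ou(x_0)$ and $x_0\in P_-$.

\noindent$(ii)$ If $v(x_0)<\varphi(x_0)$, then $v(x_0)=\uv(x_0)$ and $x_0\in P_+$.
\end{prop}

\noindent{\bf Proof:}
By reflection it is enough to prove $(i)$. Let $2m=u(x_0)-\varphi(x_0)$ and, for $k\in\mathbb N$, let $x_k$ maximize
$u-\phi_k$ in $\bar\Omega$, where
$$
\phi_k(x)=k\,d(x)+k^\alpha|x-x_0|^2.
$$
We have $\phi_k(x_k)\le u(x_k)-u(x_0)$. As $u$ is bounded and usc, this gives first $x_k\to x_0$, and then
$u(x_k)\to u(x_0)$ and $kd_k\to0$, where $d_k=d(x_k)$. For large $k$ the point $x_k$ is active, so $x_k\in\Omega$ by
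Lemma~\ref{contact}. This proves $u(x_0)=\ou(x_0)$.

For $k$ large and $|z|<1/k$, the increment $u^\varphi(x_k+z)-u(x_k)$ is at most $Ck|z|$ if $x_k+z\in\Omega$, by
maximality, and at most $-m$ if $x_k+z\notin\bar\Omega$, by continuity of $\varphi$. We apply~\eqref{upper} with
$\rho=1/k$ and~\eqref{lower} with $\rho=d_k<1/(3k)$ to get
$$
\I[u^\varphi](x_k)\le Ck^\alpha-cm\,d_k^{-\alpha}.
$$
Let $\hat x_k$ be the point of $\partial\Omega$ nearest to $x_k$. By~\eqref{S1},~\eqref{S2} and the Lipschitz
continuity of $g_-$,
$$
H(x_k,D\phi_k(x_k))\ge-kg_-(\hat x_k)-Ckd_k-Ck^\alpha.
$$
Hence~\eqref{pointwise} yields
$$
kg_-(\hat x_k)\ge k^\alpha\big(cm(kd_k)^{-\alpha}-C\big)>0
$$
for large $k$. Thus $\hat x_k\in P_-$, and $x_0=\lim\hat x_k\in P_-$ by~\eqref{S3}.
\qed

\begin{cor}\label{replace}
If $u$ is a subsolution, so is $\ou$. If $v$ is a supersolution, so is $\uv$.
\end{cor}

\noindent{\bf Proof:}
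At each boundary point, either $\ou=u$ or $\ou\le u\le\varphi$. So $(\ou)^\varphi=u^\varphi$, and
Definition~\ref{defsol} involves only this extension. The case of $v$ follows by reflection.
\qed

\section{The Cone Condition.}\label{conesection}

We maximize $u$ in a small ball around $x_0$, with a small reward for being far from $\partial\Omega$ and a smaller
charge for being far from $x_0$. The inward drift keeps the maximum point away from $x_0$. The charge is then
significant, and only a point far from $\partial\Omega$ can make up for it.

\begin{prop}\label{cone}
Let $u$ be a subsolution and $x_0\in P_+$. There are $c_0>0$ and nonzero vectors $h_k\to0$ such that
$$
d(x_0+h_k)\ge c_0|h_k|\qquad\mbox{and}\qquad u(x_0+h_k)\to\ou(x_0).
$$
\end{prop}

\noindent{\bf Proof:}
Fix $a\in(0,L]$ with $2a<g_+(x_0)$, and put $\sigma=(1-\alpha)a/L$. Given $\kappa\in(0,1)$, take
$0<\epsilon<\min\{\kappa,\delta_0\}$ so small that
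\begin{equation}\label{cone1}
g_+\ge2a\quad\mbox{and}\quad u\le\ou(x_0)+\kappa\sigma/8\qquad\mbox{in }Q:=\Omega\cap\bar B_\epsilon(x_0).
\end{equation}
For $\eta>0$, consider in $Q$ the function
$$
\phi(x)=\kappa\sigma\frac{|x-x_0|}{\epsilon}-\theta(d(x)),\qquad\mbox{where}\quad
\theta(t)=\kappa\Big(\frac t\epsilon\Big)^{1-\alpha}+\eta\log\frac t\epsilon.
$$
By definition of $\ou$, there is $y\in Q$ with $u(y)-\kappa\sigma|y-x_0|/\epsilon\ge\ou(x_0)-\kappa\sigma/8$. We choose
$\eta$ so small that $\theta(d(y))\ge0$. Since $\phi\to+\infty$ at $\partial\Omega$, the function $u-\phi$ attains its
maximum over $Q$ at some point $\bar x$, and
\begin{equation}\label{cone2}
u(\bar x)-\phi(\bar x)\ge\ou(x_0)-\kappa\sigma/8.
\end{equation}
Let $t=d(\bar x)$. Then $0<t\le|\bar x-x_0|\le\epsilon$, and therefore
\begin{equation}\label{cone3}
\theta'(t)\ge(1-\alpha)\kappa\,\epsilon^{\alpha-1}t^{-\alpha}\ge\frac{(1-\alpha)\kappa}{\epsilon}
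=\frac La\cdot\frac{\kappa\sigma}{\epsilon}.
\end{equation}

We claim that $|\bar x-x_0|>\epsilon/2$ if $\epsilon$ is small enough in terms of $\kappa$. If not, then
$B_{t/2}(\bar x)\subset Q$. In this ball $\theta'(d)\le\theta'(t/2)\le2\theta'(t)$, so $|D\phi|\le3\theta'(t)$
by~\eqref{cone3}. Hence $u(\bar x+z)-u(\bar x)\le3\theta'(t)|z|$ for $|z|<t/2$. For $|z|\ge t/2$ we use only that
$u^\varphi$ is bounded, and~\eqref{upper} gives
$$
\I[u^\varphi](\bar x)\le C\big(t^{1-\alpha}\theta'(t)+t^{-\alpha}\big).
$$
On the other hand,~\eqref{S1},~\eqref{S2} and~\eqref{cone3} give
$$
H(\bar x,D\phi(\bar x))\ge2a\theta'(t)-L-L\kappa\sigma/\epsilon\ge a\theta'(t)-L.
$$
By Lemma~\ref{contact}, the bound $t\le\epsilon<1$ and the first inequality in~\eqref{cone3}, we obtain
$$
a\theta'(t)\le C\big(t^{1-\alpha}\theta'(t)+t^{-\alpha}\big)\le C\kappa^{-1}\epsilon^{1-\alpha}\theta'(t),
$$
with $C$ independent of $\kappa$, $\epsilon$ and $\eta$. This is false for small $\epsilon$, and the claim follows.

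The claim and~\eqref{cone2} imply
$$
u(\bar x)+\kappa(t/\epsilon)^{1-\alpha}\ge\ou(x_0)+3\kappa\sigma/8.
$$
Together with~\eqref{cone1} and $t\le\epsilon$, this shows that $(t/\epsilon)^{1-\alpha}\ge\sigma/4$ and
$|u(\bar x)-\ou(x_0)|\le\kappa$. In particular $d(\bar x)\ge c_0|\bar x-x_0|$ with $c_0=(\sigma/4)^{1/(1-\alpha)}$. It
remains to take $\kappa=1/k$ and $h_k=\bar x-x_0$.
\qed

\section{Proof of the Main Results.}\label{proofs}

\subsection{Proof of Theorem~\ref{teo1}.}
It is enough to prove that
\begin{equation}\label{goal}
\ou\le\uv\quad\mbox{in }\bar\Omega.
\end{equation}
Indeed, in $\Omega\cup\Gamma_{in}$ this is the inequality $\tilde u\le\tilde v$. On the rest of the boundary we use
Proposition~\ref{loss}. On $\Gamma_{out}$ it gives $u\le\varphi\le v$. At a point of $\Gamma$ it gives
$\ou\le u\le\varphi$, and either $v\ge\varphi$ or $v=\uv$; in both cases $\ou\le v$.

By Corollary~\ref{replace} we may assume that $u=\ou$ and $v=\uv$. Suppose that
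$$
M:=\max_{\bar\Omega}(u-v)>0,
$$
and among the maximum points choose $x_0$ with $e\cdot x_0$ as large as possible.

If $x_0\in\Omega$, put $h_k=0$ and $\epsilon_k=1/k$. If $x_0\in\partial\Omega$, then $v(x_0)<\varphi(x_0)$ or
$u(x_0)>\varphi(x_0)$. The reflection $(u,v)\mapsto(-v,-u)$ of section~\ref{reflection} preserves $u-v$ and exchanges
these alternatives, so we may assume that
\begin{equation}\label{below}
v(x_0)<\varphi(x_0).
\end{equation}
Then $x_0\in P_+$ by Proposition~\ref{loss}. In this case we take $h_k$ from Proposition~\ref{cone} and put
$\epsilon_k=|h_k|$.

\medskip
\noindent{\bf Step 1: Doubling of variables.}
Let $(x_k,y_k)$ be a maximum point in $\bar\Omega\times\bar\Omega$ of
$$
\Phi_k(x,y)=u(x)-v(y)-\epsilon_k^{-2}|x-y-h_k|^2-|y-x_0|^2,
$$
and let $q_k=(x_k-y_k-h_k)/\epsilon_k$. Since $\Phi_k(x_0+h_k,x_0)\to M$, we have
$$
|q_k|^2+|y_k-x_0|^2\le u(x_k)-v(y_k)-M+o(1).
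$$
The right-hand side is bounded, so $x_k-y_k\to0$. By semicontinuity and compactness, its upper limit is then
nonpositive. It follows that
\begin{equation}\label{limits}
q_k\to0,\qquad x_k,y_k\to x_0,\qquad u(x_k)\to u(x_0),\qquad v(y_k)\to v(x_0).
\end{equation}

Next, there is $r>0$ such that, for all large $k$,
\begin{equation}\label{inside}
|z|<r\ \mbox{ and }\ y_k+z\in\bar\Omega\quad\Longrightarrow\quad x_k+z\in\Omega.
\end{equation}
If $x_0\in\Omega$, take $r=d(x_0)/2$. If $x_0\in\partial\Omega$, we have $x_k-y_k=h_k+o(\epsilon_k)$ and
$$
Dd(x_0)\cdot h_k=d(x_0+h_k)+o(\epsilon_k)\ge c_0\epsilon_k+o(\epsilon_k).
$$
So $Dd\cdot(x_k-y_k)>0$ throughout $B_{2r}(x_0)$ for $r$ small and $k$ large. This gives $d(x_k+z)>d(y_k+z)$ for
$|z|<r$, and~\eqref{inside} follows.

\medskip
\noindent{\bf Step 2: The viscosity inequalities.}
For large $k$ we have $x_k\in\Omega$, by~\eqref{inside} with $z=0$. The point $y_k$ is active for $v$,
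by~\eqref{limits} and, if $x_0\in\partial\Omega$, by~\eqref{below}. With $p_k=2q_k/\epsilon_k$, Lemma~\ref{contact} and
its reflection give
$$
F(u^\varphi,x_k,p_k)\le0\le F(v_\varphi,y_k,p_k-2(y_k-x_0)),
$$
and both integrals converge absolutely. Since $|x_k-y_k||p_k|\le2(1+|q_k|)|q_k|\to0$, the two values of $H$ differ by
$o(1)$, by~\eqref{S1}. Subtracting, we find
\begin{equation}\label{oneintegral}
\liminf_{k\to\infty}\int_{\R^n}\Delta_k\,d\mu\ge\lambda M\ge0,
\end{equation}
where
$$
\Delta_k(z)=u^\varphi(x_k+z)-v_\varphi(y_k+z)-(u(x_k)-v(y_k)).
$$

\medskip
\noindent{\bf Step 3: Passage to the limit.}
We claim that, for large $k$,
\begin{equation}\label{dominated}
\Delta_k(z)\le C\min\{|z|,1\}\quad\mbox{for a.e. }z\in\R^n.
\end{equation}
If $|z|<r$ and $y_k+z\in\Omega$, then $x_k+z\in\Omega$ by~\eqref{inside}, and the inequality
$\Phi_k(x_k+z,y_k+z)\le\Phi_k(x_k,y_k)$ gives $\Delta_k(z)\le C|z|$. If $|z|<r$ and $y_k+z\notin\bar\Omega$, then
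necessarily $x_0\in\partial\Omega$, and $v_\varphi(y_k+z)=\varphi(y_k+z)$. As $k\to\infty$ and $z\to0$ through such
points, the upper limit of $\Delta_k(z)$ is at most
$$
u^\varphi(x_0)-\varphi(x_0)-M=\max\{v(x_0)-\varphi(x_0),-M\},
$$
which is negative by~\eqref{below}. After decreasing $r$, we thus have $\Delta_k\le0$ at these points for large $k$.
Finally, $\Delta_k$ is uniformly bounded for $|z|\ge r$. This proves~\eqref{dominated}.

Let $w=u^\varphi-v_\varphi$. By~\eqref{limits} and semicontinuity, $\limsup_k\Delta_k(z)\le w(x_0+z)-M$ for every $z$.
Thanks to~\eqref{dominated}, Fatou's lemma applies in~\eqref{oneintegral} and yields
$$
\int_{\R^n}[w(x_0+z)-M]\,d\mu(z)\ge0.
$$
But $w\le M$ in $\Omega$, and $w=0<M$ outside $\bar\Omega$. So by (E), for almost every $z\in B_{c_2}$ the point $x_0+z$
lies in $\Omega$ and maximizes $u-v$. Some of these $z$ satisfy $e\cdot z>0$, which contradicts the choice of $x_0$.
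This proves~\eqref{goal}.
\qed

\subsection{Proof of Theorem~\ref{teo2}.}
Uniqueness follows from~\eqref{goal}. For existence we use Perron's method, and we give the details for completeness.

\medskip
\noindent{\bf Step 1: Barriers.}
Take $R$ such that $|e\cdot x|\le R-c_2$ in $\Omega$, and let $\chi(x)=\exp(N\min\{e\cdot x,R\})$. For $x\in\Omega$, the
quantity $\chi(x+z)/\chi(x)-1$ is at least $-\min\{N|z|,1\}$ for all $z$, and at least $\exp(Nc_2/2)-1$ if
$z\in B_{c_2}$ and $e\cdot z>c_2/2$. By (E) and~\eqref{upper}, we can fix $N$ so large that
$$
\I[\chi]-L|D\chi|\ge\big(c(\exp(Nc_2/2)-1)-CN^\alpha-LN\big)\chi\ge\chi\quad\mbox{in }\Omega.
$$
For $A$ large, $\psi=\|\varphi\|_\infty+A(\exp(NR)-\chi)$ then satisfies $\psi\ge\|\varphi\|_\infty$ in $\R^n$ and
$-\I[\psi]-L|D\psi|\ge\|H(\cdot,0)\|_\infty$ in $\Omega$. By~\eqref{S1}, the restriction of $\psi$ to $\bar\Omega$ is a
supersolution and that of $-\psi$ is a subsolution.

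By~\eqref{goal} and Proposition~\ref{loss}, every subsolution is at most $\psi$ in $\bar\Omega$. Let $u$ be the usc
envelope in $\bar\Omega$ of the supremum of all subsolutions, and let $v$ be the lsc envelope of $u$. Then
$-\psi\le v\le u\le\psi$.

\medskip
\noindent{\bf Step 2: $u$ is a subsolution.}
Let $\phi$ be smooth and let $x_0$ be an active point that maximizes $u^\varphi-\phi$ in $\bar B_\delta(x_0)$. Adding
$|x-x_0|^2$ to $\phi$, we make the maximum strict. Choose subsolutions $w_k$ and points $y_k\to x_0$ in $\bar\Omega$
with $w_k(y_k)\to u(x_0)$, and let $x_k$ maximize $w_k^\varphi-\phi$ in $\bar B_\delta(x_0)$. Since
$w_k^\varphi\le u^\varphi$, we get $x_k\to x_0$ and $w_k^\varphi(x_k)\to u(x_0)$. So for large $k$ the point $x_k$ is
active for $w_k$, and $F(w_k^\varphi,x_k,D\phi(x_k))\le0$. The increments of $w_k^\varphi$ at $x_k$ are at most
$C\min\{|z|,1\}$, and Fatou's lemma gives $F(u^\varphi,x_0,D\phi(x_0))\le0$.

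\medskip
\noindent{\bf Step 3: $v$ is a supersolution.}
Otherwise there are a point $x_0$ active for $v$, a smooth $\phi$ and $\delta>0$ such that
\begin{equation}\label{failure}
F(v_\varphi,x_0,D\phi(x_0))<0,
\end{equation}
$\phi(x_0)=v(x_0)$, and $v_\varphi(x)\ge\phi(x)+|x-x_0|^2$ in $\bar B_\delta(x_0)$. As $x_0$ is active, $\phi<\varphi$
on the compact set $\bar B_\delta(x_0)\setminus\Omega$. Let $s\in(0,\delta^2/4)$ be so small that $\phi+s<\varphi$
there. Put $w_s=\max\{u,\phi+s\}$ in $\bar\Omega\cap B_\delta(x_0)$, and $w_s=u$ in the rest of $\bar\Omega$. Then $w_s$
is usc, $w_s^\varphi=\max\{u^\varphi,\phi+s\}$ in $B_\delta(x_0)$, and $w_s^\varphi=u^\varphi$ outside
$\Omega\cap B_{\sqrt s}(x_0)$.

The function $w_s$ is not a subsolution, since $w_s\le u$ would imply $\phi(x_0)+s\le v(x_0)$. So~\eqref{pointwise}
fails for $w_s$, with some test function $\xi$, at some active point $x_s$. If we had
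$w_s^\varphi(x_s)=u^\varphi(x_s)$, it would fail for $u$ too, because $u^\varphi\le w_s^\varphi$; this is excluded by
Step~2. Hence $x_s\in\Omega\cap B_{\sqrt s}(x_0)$, and $\phi+s$ touches $w_s^\varphi$ from below at $x_s$. It follows
that $D\xi(x_s)=D\phi(x_s)$, so
$$
F(w_s^\varphi,x_s,D\phi(x_s))>0,
$$
and that the increments of $w_s^\varphi$ at $x_s$ are at least $-C\min\{|z|,1\}$. As $s\to0$ we have $x_s\to x_0$ and
$w_s^\varphi(x_s)\to v(x_0)$, while $w_s^\varphi\ge v_\varphi$. Fatou's lemma gives
$F(v_\varphi,x_0,D\phi(x_0))\ge0$, contrary to~\eqref{failure}.

\medskip
Now~\eqref{goal} and $v\le u$ give $\ou=\uv$. This function is continuous in $\bar\Omega$, and it is a solution by
Corollary~\ref{replace}.
\qed

\section{Remarks and Comments.}\label{remarks}

We have proved~\eqref{goal} and Theorem~\ref{teo2} for every Hamiltonian that satisfies~\eqref{S1}-\eqref{S3} with
Lipschitz functions $g_\pm$. This includes the Isaacs Hamiltonians
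$$
H(x,p)=\inf_{\gamma}\sup_{\beta}\{-b_{\beta\gamma}(x)\cdot p-f_{\beta\gamma}(x)\}
$$
with uniformly bounded coefficients, where the $b_{\beta\gamma}$ are uniformly Lipschitz and the $f_{\beta\gamma}$ are
equicontinuous. In that case
$$
g_+=\inf_\gamma\sup_\beta\, b_{\beta\gamma}\cdot Dd,\qquad g_-=\sup_\gamma\inf_\beta\, b_{\beta\gamma}\cdot Dd,
$$
and~\eqref{S3} takes the place of (H). It asks that, on each connected component of $\partial\Omega$, each of $g_+$ and
$g_-$ be either everywhere positive or everywhere nonpositive. This condition enters the argument only in the last line
of the proof of Proposition~\ref{loss}.

\begin{thebibliography}{00}

\bibitem{Barles}
Barles, G. {\em A short proof of the $C^{0,\alpha}$-regularity of viscosity subsolutions for superquadratic viscous
Hamilton-Jacobi equations and applications.} Nonlinear Anal. 73 (2010). arXiv:0904.2309.

\bibitem{BB}
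Barles, G. and Burdeau, J. {\em The Dirichlet problem for semilinear second-order degenerate elliptic equations and
applications to stochastic exit time control problems.} Comm. Partial Differential Equations 20 (1995), 129-178.

\bibitem{BCI}
Barles, G., Chasseigne, E. and Imbert, C. {\em On the Dirichlet problem for second-order elliptic integro-differential
equations.} Indiana Univ. Math. J. 57 (2008), 213-246.

\bibitem{BR}
Barles, G. and Rouy, E. {\em A strong comparison result for the Bellman equation arising in stochastic exit time control
problems and its applications.} Comm. Partial Differential Equations 23 (1998), 1995-2033.

\bibitem{BT}
Barles, G. and Topp, E. {\em Existence, uniqueness and asymptotic behavior for nonlocal parabolic problems with
dominating gradient terms.} SIAM J. Math. Anal. 48 (2016). arXiv:1404.7804.

\bibitem{CS}
Caffarelli, L. and Silvestre, L. {\em Regularity theory for fully nonlinear integro-differential equations.} Comm. Pure
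Appl. Math. 62 (2009), 597-638.

\bibitem{CIL}
Crandall, M.G., Ishii, H. and Lions, P.-L. {\em User's guide to viscosity solutions of second order partial differential
equations.} Bull. Amer. Math. Soc. (N.S.) 27 (1992), 1-67.

\bibitem{GT}
Gilbarg, D. and Trudinger, N.S. {\em Elliptic Partial Differential Equations of Second Order.} Springer-Verlag, Berlin,
2001.

\bibitem{Ishii}
Ishii, H. {\em Perron's method for Hamilton-Jacobi equations.} Duke Math. J. 55 (1987), 369-384.

\bibitem{Soner}
Soner, H.M. {\em Optimal control with state-space constraint I.} SIAM J. Control Optim. 24 (1986), 552-561.

\bibitem{Topp}
Topp, E. {\em Existence and uniqueness for integro-differential equations with dominating drift terms.} Comm. Partial
Differential Equations 39 (2014). arXiv:1305.3478.

\end{thebibliography}

\end{document}
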